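\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\bpsi{\boldsymbol{\psi}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\bf\Large Solitons of the constrained Schr\"odinger equations in any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the linear Schr\"odinger equation for a two-component field of unit
length on $\R^d$. Its known travelling solitons are one-dimensional. We prove
that for every $d\ge2$ it has smooth, fully localized dark--bright solitons of
finite energy, and we determine their parameters exactly: any nonzero velocity
and any positive binding frequency. The same solutions give solitons of a
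vector Schr\"odinger equation with nonlocal gradient nonlinearity.
\end{abstract}

\section{Introduction.}

The model considered here is the free Schr\"odinger field
$\bpsi(t,x)\in\mathbb{C}^2$, $x\in\R^d$, restricted to the unit sphere by a real
Lagrange multiplier $\lambda(t,x)$. Its Lagrangian is
\begin{equation}\label{lagr}
 \mathcal{L}=i\bpsi^\dagger\bpsi_t-|\nabla\bpsi|^2+\lambda(\bpsi^\dagger\bpsi-1),
\end{equation}
and the field equations are
\begin{equation}\label{cse}
 i\bpsi_t+\Delta\bpsi+\lambda\bpsi=0,\qquad \bpsi^\dagger\bpsi=1 .
\end{equation}

For $d=1$, Vekslerchik \cite{V25} obtained the $N$-soliton solutions of
\eqref{cse} from the Ablowitz--Ladik hierarchy. Each soliton has a dark and a
bright component and is labelled by its velocity and its width. For $d=2,3$,
system \eqref{cse} is the incompressible Schr\"odinger flow, introduced in
\cite{C16} to model vortex dynamics (see \cite{K26} for the planar Cauchy
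problem). The Hopf map turns it into a Landau--Lifshitz equation transported by
a divergence-free velocity \cite{C17}. On the line this velocity is constant in
$x$, which leaves the integrable Heisenberg ferromagnet \cite{ZT79}. For
$d\ge2$ this reduction is lost, and the solutions of \cite{V25} persist only as
plane fronts of infinite energy. We know of no earlier construction of
localized travelling solitons for $d\ge2$.

Our main result, Proposition \ref{main}, is that the two-parameter family of
solitons exists in \emph{every} dimension, except at zero velocity, where we
prove that it does not. The solitons are smooth and localized in all
directions.

The closest results concern other equations. Travelling waves of every subsonic
speed for the Gross--Pitaevskii equation were found by Mari\c{s} \cite{M13} for
$d\ge3$ and by Gui, Lai, Qin and Wei \cite{G26}, following \cite{BR23}, for
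$d=2$. For the easy-plane Landau--Lifshitz equation, Lin and Wei \cite{LW10}
treated small speeds. Juneman, Li and Wei \cite{J26} treated all subsonic
speeds, obtaining smooth waves for $d=2$ and weak solutions for $d\ge3$.
We use several known ideas: transverse scaling \cite{M13}, passing to the limit
in local perturbations of a minimizing sequence \cite{BL84,J26}, treating one
coordinate as the time of a brake orbit \cite{AM14}, and excluding
one-dimensional limits by their instability \cite{BR23,G26,J26}.

In section \ref{sec:prof} we relate the solitons to harmonic maps and derive
their regularity from the positivity of the bright component. Sections
\ref{sec:high} and \ref{sec:plane} prove existence for $d\ge3$ and for $d=2$.
Section \ref{sec:appl} contains applications. Three technical steps are placed
in the appendices.

\section{Profile equations and harmonic maps.}\label{sec:prof}

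Write $x=(s,y)\in\R\times\R^{d-1}$ and look for solutions moving along the
$s$-axis with velocity $c$,
\begin{equation}\label{ansatz}
 \bpsi=\Bigl(u(s-ct,y),\;\; e^{i[cs/2+(\omega-c^2/4)t]}\,v(s-ct,y)\Bigr)^{T},
\end{equation}
where $u$ is complex, $v$ is real, and $\omega\in\R$ is the binding frequency.
Then \eqref{cse} becomes
\begin{equation}\label{prof}
 \Delta u-icu_s+\lambda u=0,\qquad \Delta v-\omega v+\lambda v=0,\qquad
 |u|^2+v^2=1 .
\end{equation}
We regard $m=(u,v)$ as a map into $S^2\subset\mathbb{C}\times\R=\R^3$ and set
\[
 j=(j_1,\dots,j_d)=\im(\bar u\nabla u),\qquad \beta=\omega+c^2/4,\qquad o=(1,0).
\]
Multiplying \eqref{prof} by $\bar u$ and $v$ gives
\begin{equation}\label{lam}
 \lambda=|\nabla m|^2+\omega v^2-cj_1,\qquad \dv j+\tfrac c2(v^2)_s=0 .
\end{equation}
Up to a constant unitary matrix, the one-soliton solution of \cite{V25} has the
form \eqref{ansatz}, with $c=-2\mu_1$, $\omega=\nu_1^2$ in the notation of that
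paper and
\begin{equation}\label{sech}
 v=\sqrt{\omega/\beta}\,\sech(\sqrt\omega\,s).
\end{equation}
For $d\ge2$ we call a smooth solution of \eqref{prof} a \emph{soliton} if
$v>0$ and, for some $\gamma>0$,
\begin{equation}\label{decay}
 v+|\nabla v|=O(e^{-\gamma|x|}),\qquad u-1=O(|x|^{1-d}),\qquad
 \nabla u=O(|x|^{-d}).
\end{equation}
Its energy $\int|\nabla\bpsi|^2$ is then finite.

A soliton must satisfy
\begin{equation}\label{range}
 \omega>0,\qquad c\ne0 .
\end{equation}
Indeed, $\lambda=O(|x|^{-2})$, so $\omega\le0$ would give
$\Delta v\le C|x|^{-2}v$ outside a ball. For large $k$ the function $|x|^{-k}$
satisfies the opposite inequality. The maximum principle would give
$v\ge\varepsilon|x|^{-k}$, contrary to \eqref{decay}. If $\omega>0$ and $c=0$,
multiplying \eqref{prof} by $x\cdot\nabla m$ gives
$(d-2)\int|\nabla m|^2+d\omega\int v^2=0$, which is also impossible. From now
on we assume \eqref{range}, and constants may depend on $d$, $c$, $\omega$.

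System \eqref{prof} is the Euler--Lagrange system of
\begin{equation}\label{action}
 S(m)=\int\bigl(|\nabla m|^2+\omega v^2-cj_1\bigr)\,dx .
\end{equation}
We vary $m\in H^1_{\rm loc}$ by local rotations
$m^\varepsilon=e^{\varepsilon\Phi}m$, where $\Phi$ is smooth, compactly
supported and $\mathfrak{so}(3)$-valued. For each partial derivative $\partial$,
\begin{equation}\label{rot}
 |\partial m^\varepsilon|^2=|\partial m|^2
 +2\varepsilon\,\partial m\cdot(\partial\Phi)m
 +O\bigl(\varepsilon^2(1+|\partial m|)\bigr).
\end{equation}
Hence the first variation of each term of $S$ is affine in $\nabla m$ and passes
to weak limits in $H^1_{\rm loc}$. We call $m$ a \emph{weak solution} if all
these first variations of $S$ vanish. Taking $\Phi=(m\times\zeta)\times$ by
approximation, with $\zeta$ a test field, shows that this is equivalent to
\eqref{prof} in distributions, with $\lambda$ given by \eqref{lam}.

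Let $m$ be a weak solution with $v\ge0$ in a connected open set. Since
$\lambda\ge-c^2/4$, we have $-\Delta v+\beta v\ge0$. By the weak Harnack
inequality \cite[Ch.~8]{GT}, either $v\equiv0$ or $v$ is locally bounded below
by a positive constant. If $v\equiv0$, then $|u|=1$, so $j$ is curl-free and
divergence-free. It is therefore harmonic, and $\nabla u=iju$ shows that $u$ is
smooth. Otherwise put $U=e^{-ics/2}u$ and $F=U/v$. Then
\begin{equation}\label{ratio}
 \Delta U+(\lambda+c^2/4)U=0,\qquad \dv(v^2\nabla F)=-\beta v^2F .
\end{equation}
The second equation is locally uniformly elliptic with a bounded right-hand
side, so $F$ is H\"older continuous by the De Giorgi--Nash theorem. Because
$v^2=(1+|F|^2)^{-1}$, Schauder estimates then show that $m$ is smooth. This is
a version of the regularity theorem for maps into a hemisphere \cite{HKW77}.

For a smooth solution, the map
\[
 \Psi(x,z)=\bigl(U(x),\,e^{i\sqrt\beta z}v(x)\bigr)
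\]
from $\R^{d+1}$ to $S^3$ is harmonic, with $|\nabla\Psi|^2=\lambda+c^2/4$.
Schoen's estimate \cite[Theorem 2.2]{S84} says that a smooth harmonic map on a
ball $B_r\subset\R^{d+1}$ with $r^{1-d}\int_{B_r}|\nabla\Psi|^2$ small enough
satisfies $|\nabla\Psi|\le C/r$ on $B_{r/2}$. Elliptic estimates then bound the
higher derivatives. Thus there are $r_1,\varepsilon_1>0$ such that, for
$r\le r_1$,
\begin{equation}\label{eps}
 r^{2-d}\int_{B_r(x)}|\nabla m|^2\le\varepsilon_1
 \quad\Longrightarrow\quad |\nabla^km(x)|\le C(k,r)\ \text{ for all }k .
\end{equation}

In the plane the hypothesis of \eqref{eps} is automatic when $v>0$. Testing the
equation for $v$ with $\phi^2/v$ gives
$\int(\lambda-\omega)\phi^2\le\int|\nabla\phi|^2$, and
$\lambda\ge\frac12|\nabla m|^2-\frac12c^2$. Take for $\phi$ the logarithmic
cut-off between the radii $r$ and $\sqrt r$. This gives
$\int_{B_r(x)}|\nabla m|^2\le C/|\log r|$. We have proved the following.

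\begin{proposition}\label{reg}
A weak solution with $v\ge0$ in a connected open set is smooth, and either
$v>0$ or $v\equiv0$. If the set is $\R^2$ and $v>0$, each derivative of $m$ is
bounded by a constant depending only on its order and on $c$, $\omega$.
\end{proposition}

The rates in \eqref{decay} follow from much weaker information, as shown in
Appendix A.

\begin{proposition}\label{dec}
Let $m$ be a smooth solution on $\R^d$, $d\ge2$, with bounded derivatives and
$v>0$. Suppose that $v$ and $\nabla m$ tend to zero at infinity and that
$\nabla_ym\in L^2$. Then $m$ is a soliton after multiplication of $u$ by a
constant phase.
\end{proposition}

\section{Solitons in three and more dimensions.}\label{sec:high}

For a map $n=(u,v)$ of the single variable $s$ define
\begin{equation}\label{kg}
 k(n)=\int\bigl(|n_s|^2+\omega v^2\bigr)ds,\qquad g(n)=k(n)-c\int j_1\,ds .
\end{equation}
Let $n_1=(e^{i\theta},0)$, where $\theta$ runs linearly from $0$ to
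$2\pi\,\mathrm{sign}\,c$ on $[0,\ell]$ and is constant on either side. Fix
$\ell$ so large that
\[
 g(n_1)=4\pi^2/\ell-2\pi|c|<0 .
\]
Since $S^2$ is simply connected, there is a Lipschitz homotopy $n_\tau$,
$0\le\tau\le1$, from $n_0=o$ to $n_1$, equal to $o$ outside $[0,\ell]$.

Let $d\ge3$. We work with Lipschitz maps $m:\R^d\to S^2$ equal to $o$ outside a
compact set, and split $S=K+G$, where
\[
 K=\int|\nabla_ym|^2,\qquad N=\int k(m(\cdot,y))\,dy,\qquad
 G=\int g(m(\cdot,y))\,dy .
\]
The dilation $m(s,y/b)$ multiplies $K$ by $b^{d-3}$ and both $N$ and $G$ by
$b^{d-1}$. For $m=n_{\tau(y)}(s)$ with $\tau=\min\{1,(R-|y|)_+\}$ we have
$G\to-\infty$ as $R\to\infty$. Hence
\begin{equation}\label{T}
 T=\inf\{K(m):G(m)<-\sigma\},\qquad
 \sigma=\begin{cases}0,&d=3,\\1,&d\ge4,\end{cases}
\end{equation}
is finite.

To bound a minimizing sequence, choose a smooth function $\chi$ on $S^2$ that
equals $\arg u$ near $o$. The function $j_1-\partial_s\chi(m)$ has the same
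integral as $j_1$. It is bounded by $C|m_s|$, and it equals
$-v^2\partial_s\arg u$ where $m$ is close to $o$. With
$A=\{|m-o|>\eta\}$ and $\eta$ small, this gives
$|c\int j_1|\le C\eta N+C|A|^{1/2}N^{1/2}$. Fixing $\eta$, we obtain the first of
the inequalities
\begin{equation}\label{coer}
 G\ge\tfrac12N-C|A|,\qquad
 |A|\le C\int|m-o|^{\frac{2d}{d-2}}\le C\,N^{\frac1{d-2}}K^{\frac{d-1}{d-2}} .
\end{equation}
The second is Sobolev's inequality, optimized over dilations in $s$.

Take a minimizing sequence $m_n$ for \eqref{T}. Replacing $v_n$ by $|v_n|$, we
may assume $v_n\ge0$. If $d=3$, we dilate so that $N(m_n)=1$. If $d\ge4$, then
\eqref{coer} shows that $N(m_n)$ is bounded and that $T>0$. In both cases
\eqref{coer} bounds $|A(m_n)|$ from below.

We now use Lieb's lemma \cite{L83,BL84}: an upper bound on $\|\nabla f\|_2$ and
a positive lower bound on $|\{|f|>\eta\}|$ give a positive lower bound on the
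measure of $\{|f|>\eta/2\}$ in some unit ball. After translations, a
subsequence of $m_n$ therefore converges weakly in $H^1_{\rm loc}$ and almost
everywhere to a map $m\not\equiv o$. This map satisfies
\[
 v\ge0,\qquad v,\ \nabla m\in L^2,\qquad m-o\in L^{2d/(d-2)} .
\]
In particular it is not constant.

Let $K'[\Phi]$ and $G'[\Phi]$ be the first variations at $m$. By \eqref{rot},
\[
 K(m_n^\varepsilon)=K(m_n)+\varepsilon K'[\Phi]+O(\varepsilon^2)+o(1)
 \qquad(n\to\infty),
\]
with $O(\varepsilon^2)$ uniform in $n$, and the same holds for $G$. We claim that
\begin{equation}\label{mult}
 aK'+bG'=0\quad\text{for some }a,b>0 .
\end{equation}

If $d\ge4$, dilation shows that $K\ge T(-G)^p$ whenever $G<0$, where
$p=(d-3)/(d-1)$. Thus $G(m_n)\to-1$. Applying the same inequality to
$m_n^\varepsilon$, with both signs of $\varepsilon$, gives $K'+pTG'=0$.

If $d=3$, no $\Phi$ can have both $K'[\Phi]<0$ and $G'[\Phi]<0$, since
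$m_n^\varepsilon$ would then be admissible with $K<T$. So \eqref{mult} holds with
$a,b\ge0$ not both zero.

In any dimension this already implies $v\not\equiv0$. Otherwise $j\in L^2$ would
be curl-free, and rotations about the $v$-axis would give
$(a\Delta_y+b\partial_s^2)j=0$. The Fourier transform of $j$ would be supported
on a null set, and $m$ would be constant.

It remains to exclude $b=0$ and $a=0$ for $d=3$. If $b=0$, then
$\Delta_yv=-|\nabla_ym|^2v\le0$. Every weighted average of $v$ in $s$, with a
nonnegative test function as weight, is then a bounded superharmonic function
in $L^2(\R^2)$. It vanishes, so $v\equiv0$.

If $a=0$, then for almost every $y$ the map $m(\cdot,y)$ solves \eqref{prof} on
the line with $k<\infty$. Its first integrals $j_1+\frac c2v^2$ and
$|m_s|^2-\omega v^2$ must vanish. Hence $\lambda=2\beta v^2$ and
$v_{ss}=\omega v-2\beta v^3$, so $v(\cdot,y)$ is zero or a translate of
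\eqref{sech}. The function $y\mapsto\|v(\cdot,y)\|_{L^2}$ belongs to
$H^1(\R^2)$ and takes at most two values. Again $v\equiv0$, a contradiction.

This proves \eqref{mult}, which says that $m(s,\sqrt{a/b}\,y)$ is a weak
solution. By Proposition \ref{reg} it is smooth and $v>0$. Since
$\nabla m\in L^2$, the hypothesis of \eqref{eps} holds with $r=r_1$ for all large
$|x|$, so all derivatives are bounded. The square-integrable functions $v$ and
$\nabla m$ thus tend to zero at infinity, and Proposition \ref{dec} applies.

\begin{proposition}\label{high}
For $d\ge3$, a soliton exists for every $c\ne0$ and $\omega>0$.
\end{proposition}

\section{Solitons in the plane.}\label{sec:plane}

For $d=2$ the infimum in \eqref{T} is zero. We instead regard $y$ as time and
\eqref{action} as the action of a particle in the potential $-g$. We first
construct solutions of period $L>\max\{1,\ell\}$ in $s$, and then let
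$L\to\infty$.

\subsection*{Periodic solutions.}

Let $\T=\R/L\mathbb{Z}$. Distances and the norm $\|\cdot\|$ refer to $L^2(\T)$.
Define $k$ and $g$ by \eqref{kg} on $H^1(\T;S^2)$, and put $g=+\infty$ on the
rest of $L^2(\T;\R^3)$. Since
\begin{equation}\label{gk}
 g\ge\tfrac12k-\tfrac12c^2L,
\end{equation}
$g$ is lower semicontinuous and has compact sublevel sets. Let $O$ be the circle
of constant maps $(e^{i\theta},0)$, and let $D(n)$ be the distance from $n$ to
$O$. There is $\delta>0$ such that
\begin{equation}\label{well}
 g(n)\ge\tfrac12k(n)\quad\text{if }D(n)\le2\delta .
\end{equation}
To see this, assume that the nearest point of $O$ is $o$. Then
$|\int j_1|=|\int\im((\bar u-1)u_s)|\le D\sqrt k$, which suffices if
$\sqrt k\ge2|c|D$. Otherwise $\sup|n-o|^2\le D^2/L+2D\sqrt k\le CD^2$. In that
case $\arg u$ is periodic and
$|\int j_1|=|\int v^2\partial_s\arg u|\le CDk$.

Consequently the set $Z=\{n\notin O:g(n)\le0\}$ is compact, contains $n_1$, and
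lies in $\{D>2\delta\}$. Put $W=\max\{g,0\}$. This function vanishes exactly on
$O\cup Z$ and is bounded away from zero outside any neighbourhood of $O\cup Z$.
For paths $m\in H^1_{\rm loc}(\R;L^2(\T))$ consider
\[
 \mathcal{A}(m)=\int_\R\bigl(\|m_y\|^2+W(m(y))\bigr)\,dy .
\]
A path of finite action approaches either $O$ or $Z$ at each end. We minimize
$\mathcal{A}$ over the paths that approach $Z$ as $y\to-\infty$ and $O$ as
$y\to+\infty$. The homotopy $n_\tau$ bounds the infimum by a constant $C_0$
\emph{independent of $L$}.

The infimum is attained. On each path of a minimizing sequence mark the first
time when $D=\delta$, the next time when $D=2\delta$, the next time when
$D=\delta$, and so on. Each crossing costs a fixed amount of action, so along a
subsequence the number of marks is constant. We may also assume that each gap
between marks stays bounded or becomes infinitely long, counting the two outer
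half-lines as gaps. On successive gaps we have alternately $D\ge\delta$ and
$D\le2\delta$. The first gap is of the first kind and the last is of the second
kind. Place $y=0$ at the left end of the first unbounded gap of the second kind.

By \eqref{gk} the sequence is bounded in $H^1_{\rm loc}(\T\times\R)$, and it is
equicontinuous in $y$. A subsequence converges locally uniformly in $y$ to a
path $m$, whose action does not exceed the infimum by Fatou's lemma. This path
has $D\le2\delta$ for $y>0$ and $D\ge\delta$ for large negative $y$. It is
therefore admissible and minimizing. We may replace $v$ by $|v|$.

Let $y_0=\sup\{y:m(y)\in Z\}\in[-\infty,\infty)$. A uniformly small perturbation
of $m$ with compact support in $\{y>y_0\}$ avoids $Z$ there, so $W=g$ along it.
Thus $m$ is a weak solution for $y>y_0$, and it is smooth there. It is also
\emph{stable} there: the second variation of $S$ is nonnegative on compactly
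supported tangent fields. By \eqref{prof}, the quantity $\|m_y\|^2-g(m(y))$ is
constant for $y>y_0$. It is integrable, so it vanishes.

If $y_0$ is finite, we show in Appendix B that
\begin{equation}\label{brake}
 \liminf_{y\downarrow y_0}\|m_y(y)\|=0 .
\end{equation}
Along a sequence realizing \eqref{brake}, the boundary terms in the first
variation tend to zero. The even reflection of $m|_{y>y_0}$ is therefore a weak
solution on the whole cylinder.

In either case we obtain a nonconstant smooth solution $m_L$ on $\T\times\R$
with $v\ge0$. It is stable on each side of some circle $y=\mathrm{const}$, and
\begin{equation}\label{props}
 \int_{\T\times\R}|m_y|^2\le2C_0,\qquad g(m(y))=\|m_y(y)\|^2,\qquad
 \lim_{y\to+\infty}D(m(y))=0 .
\end{equation}
If $v\equiv0$, then $j_2$ is harmonic and in $L^2$, hence zero. Then $j_1$ is
constant, and it vanishes by the last property in \eqref{props}. This would make
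$m_L$ constant. So $v>0$, and by Proposition \ref{reg} all derivatives of $m_L$
are bounded uniformly in $L$.

\subsection*{The limit of infinite period.}

Let $\mathcal{M}$ be the set of all $C^\infty_{\rm loc}(\R^2)$ limits of
translates $m_L(x_L+\cdot)$ along sequences $L\to\infty$. This set is compact
and invariant under translations. Each element solves \eqref{prof}, has
$v\ge0$ and $m_y\in L^2(\R^2)$, and is stable in a horizontal half-plane.
Appendix C shows that its $y$-independent elements are plane waves,
\begin{equation}\label{pw}
 m=(e^{i(\kappa s+\theta_0)},0).
\end{equation}
The main point is that $\kappa=0$. All constants below are independent of $L$.

For $m=m_L$ set
\[
 J=j_1+\tfrac c2v^2,\qquad \bar J(y)=\frac1L\int_\T J\,ds,\qquad
 \tilde J=J-\bar J .
\]
By \eqref{lam}, $J_s=-\partial_yj_2$. Differentiating \eqref{prof} gives
$|\Delta m_y|\le C(|m_y|+|\nabla m_y|)$. By \eqref{props} and the Caccioppoli
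inequality, $\nabla m_y$ is bounded in $L^2(\T\times\R)$. Hence so are $j_2$ and
$\nabla J$. In particular $\tilde J\in L^2$, by the Poincar\'e inequality on $\T$.

The integral $\int_\T j_2\,ds$ is independent of $y$, hence zero. Let $B$ be the
mean-zero antiderivative of $j_2$ in $s$. Then $\tilde J=-B_y$, and the $L^2$
norm of $B$ is at most $CL$. Therefore
\[
 \iint\tilde J^2=\iint B\tilde J_y\le CL,\qquad
 \frac{d}{ds}\int_\R\tilde J^2dy=2\int_\R\tilde J_y\,j_2\,dy .
\]
The first relation bounds the mean over $\T$ of $\int\tilde J^2dy$, and the
second bounds its total variation. Together with the Cauchy--Schwarz inequality
for $\bar J$, this gives
\begin{equation}\label{vert}
 \sup_s\int_\R|J(s,y)-\bar J(y)|^2dy\le C,\qquad
 |\bar J(y)-\bar J(y')|\le C\sqrt{|y-y'|/L}.
\end{equation}
Suppose that the translates by $(s_L,y_L)$ converge to \eqref{pw}, for which
$J=\kappa$. By \eqref{vert},
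$\limsup 2R\,|\kappa-\bar J_L(y_L)|^2\le C$ for every $R$. Thus
\begin{equation}\label{kappa}
 \bar J_L(y_L)\to\kappa .
\end{equation}

Assume that some element \eqref{pw} of $\mathcal{M}$ has $\kappa\ne0$. Fix
$\kappa_0\ne c$ strictly between $0$ and $\kappa$. For each $L$ we have
$\bar J_L(y)\to0$ as $y\to+\infty$, because $D(m_L(y))\to0$. By \eqref{kappa} and
continuity, along a sequence $L\to\infty$ there are heights $y_L$ with
$\bar J_L(y_L)=\kappa_0$.

Put $r=L^{1/4}$, and call $s\in\T$ \emph{good} if the integral of $|m_y|^2$ over
the disc $B_r(s,y_L)$ is at most $1/r$. By \eqref{props} and Chebyshev's
inequality, the other points have measure at most $4C_0r^2=o(L)$. Every limit of
translates centred at good points is independent of $y$. It has the form
\eqref{pw}, with wave number $\kappa_0$ by \eqref{kappa}. Hence, uniformly over
good $s$,
\[
 \bigl(|m_s|^2+\omega v^2-cj_1-|m_y|^2\bigr)(s,y_L)
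 \longrightarrow\kappa_0^2-c\kappa_0\ne0 .
\]
But the left-hand side is uniformly bounded, and its integral over $\T$ is zero
by \eqref{props}. This contradiction shows that every $y$-independent element of
$\mathcal{M}$ is a constant map with $v=0$.

We can now choose the limit. For each $L$ there is a point $x_L$ at which
$\lambda\ge\omega/2$. Otherwise the bounded positive function $v$ would be
strictly subharmonic on $\R^2$, which is impossible. Let $m\in\mathcal{M}$ be a
limit of the translates by $x_L$, so that $\lambda(0)\ge\omega/2$.

Since $m_y\in L^2$, any limit of translates of $m$ by points tending to infinity
is a $y$-independent element of $\mathcal{M}$. Therefore $v$ and $\nabla m$ tend
to zero at infinity. If $v\equiv0$, the harmonic field $j$ vanishes and so
$\lambda\equiv0$, which is false. Thus $v>0$, and Proposition \ref{dec} applies.

Together with \eqref{range} and Proposition \ref{high}, this proves our main
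result.

\begin{proposition}\label{main}
Let $d\ge2$ and $c,\omega\in\R$. The constrained Schr\"odinger equations
\eqref{cse} have a smooth solution of the form \eqref{ansatz}, with $v>0$ and
with the decay \eqref{decay}, if and only if $c\ne0$ and $\omega>0$.
This solution has finite energy.
\end{proposition}

Rotations of $\R^d$ give every direction of motion, and $\bpsi$ may be multiplied
by any constant unitary matrix. Compared with $d=1$, only the solitons at rest
are lost. There is no upper bound on the velocity, in contrast with the subsonic
ranges of \cite{M13,G26,J26}.

\section{Vector NLSE with nonlocal gradient nonlinearity.}\label{sec:appl}

For a smooth solution of \eqref{cse}, the current
$\mathcal{J}_a=\im(\bpsi^\dagger\partial_a\bpsi)$ satisfies
\[
 \dv\mathcal{J}=0,\qquad
 \partial_t\mathcal{J}_a=\partial_a\lambda
 -2\sum_b\partial_b\re(\partial_a\bpsi^\dagger\partial_b\bpsi).
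\]
Taking the divergence of the second relation gives a Poisson equation for
$\lambda$. For a soliton, $\lambda$ and $|\nabla\bpsi|^2$ belong to $L^2$, so the
Fourier transform solves this equation uniquely. Let $R_{ab}$ be the Fourier
multiplier $\xi_a\xi_b/|\xi|^2$.

\begin{proposition}
The solitons of Proposition \ref{main} solve
\[
 i\bpsi_t+\Delta\bpsi
 +2\Bigl[\sum_{a,b}R_{ab}\re(\partial_a\bpsi^\dagger\partial_b\bpsi)\Bigr]\bpsi=0 .
\]
\end{proposition}

For $d=1$ this is the equation with gradient nonlinearity of \cite{V25}.

The profiles also have a meaning in magnetism. By \eqref{prof} and
\eqref{ratio}, $M=(U,v)$ is a critical point of the easy-plane energy
$\int(|\nabla M|^2+\beta M_3^2)$. It approaches the spiral $(e^{iqs},0)$ with
$q=-c/2$ at infinity. Hence, in every dimension $d\ge2$, each spin spiral with
$0<q^2<\beta$ carries a smooth static localized defect.

\section{Conclusion.}

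The existence of the solitons of \cite{V25} does not depend on integrability or
on the dimension. It does depend on the signature of the constraint, as
suggested for $d=1$ in that paper.

To see this, replace $\bpsi^\dagger$ by $\bpsi^\dagger\mathrm{diag}(1,-1)$
throughout \eqref{lagr}, including the gradient term. The profile equations are
again \eqref{prof}, now with $|u|^2=1+v^2$. For $\omega\le0$ the barrier argument
of section \ref{sec:prof} excludes solitons. For $\omega>0$ write
$u=\rho e^{i\theta}$, with $\theta\to0$ at infinity. Then
\[
 \dv(\rho^2\nabla\theta)=\tfrac c2(v^2)_s,\qquad
 \dv\bigl(\rho^2\nabla(v/\rho)\bigr)=(\omega-|\nabla\theta|^2+c\theta_s)\rho v .
\]
Multiply these equations by $2\theta$ and $v/\rho$ respectively, integrate and
add. The result is
\[
 \int\bigl(\rho^2|\nabla(v/\rho)|^2+\omega v^2+(2+v^2)|\nabla\theta|^2\bigr)=0 .
\]
So the indefinite model has no such solitons for any $d\ge2$.

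Our solitons are obtained variationally and not in closed form. We have not
proved that they are unique or dynamically stable. Nor have we constructed
solutions describing collisions of several of them, which would be the full
analogue for $d\ge2$ of the $N$-soliton formulae.

\section*{Appendix A. A proof of Proposition \ref{dec}.}

Since $\lambda\to0$, we have $\Delta v\ge\frac\omega2v$ outside a ball.
Comparison with $Ce^{-\gamma|x|}$ shows that $v$ decays exponentially. By
interpolation, so does each derivative of $v$. Set
\[
 f_0=\dv j=-\tfrac c2(v^2)_s,\qquad f_{ab}=\partial_aj_b-\partial_bj_a .
\]
Where $u\ne0$ we have $f_{ab}=(j_a\partial_bv^2-j_b\partial_av^2)/|u|^2$, so all
these functions decay exponentially with their derivatives. Moreover
$\Delta j_b=\partial_bf_0+\sum_a\partial_af_{ab}$, and $j\to0$ at infinity. Let
$E$ be the fundamental solution of $\Delta$. Liouville's theorem and
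$\int f_0=0$ give
\[
 j_b=\partial_bE*f_0+\sum_a\partial_aE*f_{ab}
 =\sum_a\partial_aE(x)\int f_{ab}+O(|x|^{-d}).
\]

All the integrals $\int f_{ab}$ vanish. For $d\ge3$, take $e\ne a,b$, multiply
$\partial_ef_{ab}+\partial_af_{be}+\partial_bf_{ea}=0$ by $x_e$ and integrate.
For $d=2$, use that $j_2\in L^2$, whereas $\partial_1E$ is not square integrable
at infinity.

Thus $j=O(|x|^{-d})$. Since $|u|^2|\nabla u|^2=|j|^2+v^2|\nabla v|^2$, we get
$\nabla u=O(|x|^{-d})$. Integration along rays and spheres shows that $u$ tends
to a constant of modulus one at the rate $|x|^{1-d}$.

\section*{Appendix B. A proof of \eqref{brake}.}

Here $L$ is fixed. Suppose that $g(m(y))=\|m_y\|^2\ge\gamma>0$ for $y>y_0$ close
to $y_0$. For small $\tau$ choose $y_1\in(y_0,y_0+\tau]$ such that
\[
 \Gamma:=g(m(y_1))\le1.1\inf_{(y_0,y_0+\tau]}g(m(y)).
\]
Put $a=m(y_0)\in Z$, $b=m(y_1)$ and $\varrho=\|a-b\|>0$. The action of $m$ on
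$(y_0,y_1)$ is at least
\[
 2\varrho\sqrt{\Gamma/1.1}>1.9\,\varrho\sqrt\Gamma .
\]
This action tends to zero with $\tau$, so $\varrho\sqrt\Gamma\to0$. By
\eqref{gk} and $\Gamma\ge\gamma$, we have $k(a)+k(b)\le C\Gamma$. Hence
$\sup|a-b|^2\le C(\varrho^2+\varrho\sqrt\Gamma)\to0$.

For $0\le t\le1$ let $p_t$ be the radial projection of $(1-t)a+tb$ onto $S^2$.
Uniformly in $t$, as $\tau\to0$,
\[
 \|\partial_tp_t\|\le(1+o(1))\varrho,\qquad
 \|\partial_sp_t\|^2\le(1-t)\|a_s\|^2+t\|b_s\|^2+o(\Gamma).
\]
For any two maps, the values of $\int j_1$ differ by
$\int\im\bigl(\overline{(u-u')}\,(u+u')_s\bigr)$. The remaining terms of $g$
therefore vary by $O(\varrho\sqrt\Gamma)=o(\Gamma)$ along $p_t$. Since
$g(a)\le0$, we obtain $W(p_t)\le(t+o(1))\Gamma$.

Traverse $p_t$ at a constant rate in time $\varrho/\sqrt\Gamma$. The action is at
most $(\frac32+o(1))\varrho\sqrt\Gamma$. Inserting this piece in place of
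$m|_{(y_0,y_1)}$, and shifting the rest of the path, lowers $\mathcal{A}$. This
contradicts minimality.

\section*{Appendix C. A proof of \eqref{pw}.}

Let $m\in\mathcal{M}$ be independent of $y$. If $v\equiv0$, then $j_1$ is
constant and \eqref{pw} holds. Suppose that $v\not\equiv0$. Replacing $m$ by a
limit of its translates, we may assume that $v$ attains its positive maximum at
$s=0$. Stability in a half-plane, tested with long cut-offs in $y$, gives
\[
 Q(\xi)=\int\bigl(|\xi_s|^2+\omega\xi_v^2-c\im(\bar\xi_u\partial_s\xi_u)
 -\lambda|\xi|^2\bigr)ds\ge0
\]
for all compactly supported Lipschitz tangent fields $\xi=(\xi_u,\xi_v)$.

The symmetries provide two bounded solutions of the linearized equation, $m_s$
and $(iu,0)$. If $u(0)=0$, let $\xi=(iu,0)$. Otherwise, since $v_s(0)=0$, we can
choose $\kappa$ so that $\xi=m_s-\kappa(iu,0)$ vanishes at $s=0$. In both cases
$\xi(0)=0$.

Let $\xi^+=\xi\,1_{s>0}$, and let $\chi_R=\chi(s/R)$ with $\chi$ a cut-off equal
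to $1$ near zero. The linearized equation gives
\[
 Q(\chi_R\xi^+)=\int|\chi_R'|^2|\xi^+|^2\to0,\qquad
 Q(\chi_R\xi^+,\zeta)=-\xi_s(0)\cdot\zeta(0),
\]
the latter for any compactly supported tangent field $\zeta$ and all large $R$.
The Cauchy--Schwarz inequality for $Q$ forces the tangent vector $\xi_s(0)$ to
vanish. Hence $\xi\equiv0$. It follows that $v$ is a positive constant, and
$\lambda=\omega$ by \eqref{prof}.

If $u\equiv0$, the field $\xi=(a(s),0)$ with real $a$ gives
$Q=\int(a_s^2-\omega a^2)$. This is negative for slowly varying $a$.

Otherwise $m=(\cos\alpha\,e^{i\theta},\sin\alpha)$ with constant
$\alpha\in(0,\pi/2)$, $\theta_s=\kappa$ and $\kappa^2-c\kappa=\omega$. In these
coordinates the density of $S$ is
$\omega+\alpha_s^2+\cos^2\alpha\,(\theta_s^2-c\theta_s-\omega)$. The variation
$(\alpha+\varepsilon a,\theta+\varepsilon b)$ gives
\[
 Q=\int\bigl(a_s^2+\cos^2\alpha\;b_s^2-(2\kappa-c)\sin2\alpha\;ab_s\bigr)ds .
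\]
As $(2\kappa-c)^2=4\beta>0$, we may take $a=\tau b_s$ with
$\tau(2\kappa-c)\sin2\alpha=2$. Then $Q\le\int(\tau^2b_{ss}^2-b_s^2)$, which is
negative for slowly varying $b$. Both cases contradict $Q\ge0$.

\end{document}
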